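\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\D}{\mathbb D}
\newcommand{\m}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
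\newcommand{\cA}{\mathcal A}

\title{A Purity Theorem for Abelian Schemes over Singular Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let $R$ be a noetherian local ring of depth at least $2$, with maximal ideal $\m$ and residue characteristic $p$. We write $U_R$ for its punctured spectrum. As in \cite[Def.~2]{VZ}, $R$ is called \emph{quasi-healthy} (resp., \emph{$p$-quasi-healthy}) if each abelian scheme (resp., each $p$-divisible group) over $U_R$ extends to $\Spec R$. These are the local forms of the healthy and $p$-healthy schemes of \cite{V}.

\begin{question}
Which local rings have these two properties?
\end{question}

A regular ring $R$ of mixed characteristic is known to have both in the following cases.

\begin{enumerate}
\item[(i)] $p\notin\m^2$. This is Vasiu's theorem \cite[Thm.~1.3]{V}. For $p$-divisible groups in dimension at least $3$, the proof in \cite{V} relies on an incorrect argument of \cite{FaC}; a complete proof is in \cite{GV}.
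\item[(ii)] $R$ is a power series ring over a discrete valuation ring of ramification index $e\le p-1$.
\item[(iii)] More generally, $\widehat R=C[[x_1,\dots,x_r]]/(p-h)$, where $C$ is a Cohen ring, $h\in(x_1,\dots,x_r)$, and $h\notin(p,x_1^p,\dots,x_r^p)+(x_1,\dots,x_r)^{2p-2}$. See Vasiu--Zink \cite[Thm.~3]{VZ} for abelian schemes and Gabber--Vasiu \cite[Thm.~1]{GV} for $p$-divisible groups.
\end{enumerate}

Both properties can fail if $e\ge p$ (see \cite[Thm.~28]{VZ} and \cite{Ga}), and Moret-Bailly's example shows that they fail in characteristic $p$ (see \cite[p.~192]{FaC}). Guo \cite{Gu} has given a prismatic criterion for an individual $p$-divisible group over a regular base to extend.

These results all concern regular rings. By contrast, purity for \'etale covers holds for every complete intersection of dimension at least $3$ \cite[X, 3.4]{G}, and so does purity for torsors under finite flat commutative group schemes \cite{CS}. This suggests the following problem.

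\begin{problem}
Extend (i) and (ii) to singular rings and to rings in which $p$ is nilpotent.
\end{problem}

We call $R$ \emph{unramified} if $p\notin\m^2$ and $R$ is flat either over $\Z_{(p)}$ (the \emph{flat case}) or over $\Z/p^n\Z$ for some $n\ge2$ (the \emph{truncated case}). Let $R_0:=R/pR$ and $d:=\dim R_0$. Write $\widehat{R_0}=k[[x_1,\dots,x_N]]/I$ with $N$ minimal, and let $c$ be the minimal number of generators of $I$. Thus $c=0$ means that $R_0$ is regular, and $c=N-d$ means that $R_0$ is a complete intersection. Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be unramified, and assume that $d\ge c+2$.

{\rm(a)} If $R_0$ is a complete intersection and $d\ge3$, then $R$ is $p$-quasi-healthy.

{\rm(b)} If the completion of $R$ (in the flat case) or of $R_0$ (in the truncated case) is normal, then $R$ is quasi-healthy.
\end{theorem}

For instance, every singular hypersurface $W(k)[[x_1,\dots,x_N]]/(f)$ with $N\ge4$ and $p\nmid f$ is $p$-quasi-healthy, however bad its singularities are. The equation $p^2=x_1^p$ is thus allowed, although the regular ring with equation $p=x_1^p$ has the same special fibre and is not $p$-quasi-healthy (see \cite[Sec.~1]{GV}). We also prove a ramified version.

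\begin{theorem}\label{ram}
Let $k$ be perfect, and let $O$ be a totally ramified extension of $W(k)$ of degree $e\le p-1$, with uniformizer $\pi$. Let $O'$ be $O$ or $O/\pi^nO$ with $n>e$. Let $f_1,\dots,f_c\in O[[x_1,\dots,x_N]]$ form a regular sequence mod $\pi$ and have constant terms divisible by $\pi^{e+1}$. If $N-c\ge\max\{3,ec+2\}$, then
\[R:=O'[[x_1,\dots,x_N]]/(f_1,\dots,f_c)\]
is $p$-quasi-healthy. It is also quasi-healthy, provided $R$ (if $O'=O$) or $R/\pi R$ (if $O'\ne O$) is normal.
\end{theorem}

Globally, \cite[Thm.~1.3]{V} generalizes in two directions.

\begin{corollary}\label{global}
Let $Y$ be a noetherian scheme and $U\subset Y$ an open subscheme.

{\rm(a)} Assume that $Y$ is flat over $\Z_{(p)}$, that $U\supset Y_{\mathbb Q}$, and that $Y\setminus U$ has codimension at least $2$. Assume that each local ring at a point of $Y\setminus U$ is unramified, has normal completion, and is either regular or a complete intersection of dimension at least $c+3$. Then all abelian schemes and all $p$-divisible groups over $U$ extend to $Y$.

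{\rm(b)} Assume that $Y$ is flat over $\Z/p^n\Z$ with $n\ge2$ and that $Y_{\Fp}$ is regular. If $Y\setminus U$ has codimension at least $2$ (resp., $3$), then all abelian schemes (resp., all $p$-divisible groups) over $U$ extend to $Y$.
\end{corollary}

So the failure of purity in characteristic $p$ already disappears mod $p^2$. For truncated hypersurfaces the bound $d\ge c+2$ is optimal (Remark \ref{sharp}). The statement one would most like to have is that \emph{every} unramified complete intersection of dimension at least $3$ is $p$-quasi-healthy. We do not prove this, and we know no counterexample. The cases left open are those with $d\le c+1$; among hypersurfaces, only the flat case of dimension $3$ remains.

The idea of the proof is as follows. In characteristic $p$, the de Rham bundle of a $p$-divisible group has one filtration with quotients $\omega$, $L$ and another with quotients $F^*L$, $F^*\omega$. The second splits if both the group and Frobenius lift mod $p^2$. Frobenius need not lift to a singular ring, but the obstruction vanishes on a subscheme cut out by $c$ equations, and $p\notin\m^2$ means that this subscheme contains the closed point. There $F^*\omega\oplus F^*L$ has no more cohomology than $\omega\oplus L$, whereas Frobenius makes nonzero cohomology grow.

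The splitting is the divided Frobenius of \cite{DI} and \cite{Fa}. Comparing a module of finite length with its Frobenius pull-back is the method of \cite{VZ} over regular rings. Lemmas \ref{nu}(a) and \ref{free} are variants of results of Dutta \cite{Du} and Avramov--Miller \cite{AM}; see also \cite{DLM}. A global relative of our argument is Langer's local freeness theorem for Higgs sheaves \cite{L}.

Sections 2 and 3 treat vector bundles and Dieudonn\'e crystals over complete intersections. Section 4 contains the key vanishing lemma. We deal with $p$-divisible groups in Section 5 and with abelian schemes in Section 6.

\section{Vector Bundles and Frobenius}

All group schemes are commutative. If $B$ is a noetherian local ring of depth at least $2$, then $H^0(U_B,\cO)=B$. Hence a finite flat group scheme over $U_B$ extends to $B$ if and only if its structure sheaf is a free bundle, and homomorphisms extend uniquely.

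Suppose that $B$ is complete and Cohen--Macaulay of dimension at least $3$. Then $H^1(U_B,\cO)=0$, so an extension of free bundles over $U_B$ is free. For any vector bundle $\cF$ over $U_B$, the module $H^0(U_B,\cF)$ is finitely generated and $H^1(U_B,\cF)$ has finite length \cite[VIII, 2.3]{G}.

\begin{lemma}\label{lef}
Let $B$ be complete and Cohen--Macaulay, and let $J$ be an ideal such that $B/J$ is Cohen--Macaulay of dimension at least $3$. Assume either that $J=tB$ for a nonzerodivisor $t$, or that $J$ is nilpotent and all $J^i/J^{i+1}$ are free over $B/J$. Then a vector bundle $\cF$ over $U_B$ is free if its restriction to $U_{B/J}$ is free.
\end{lemma}

\begin{proof}
In the nilpotent case a basis lifts step by step, because $H^1(U_{B/J},\cO)=0$. In the other case, the same vanishing shows that $t$ is surjective on the finite length module $H^1(U_B,\cF)$. So this module is zero and a basis lifts to a map $\cO^\rho\to\cF$. The zero locus of its determinant does not meet $V(t)$ in $U_B$, so its closure has dimension at most $1$. If nonempty, it would have codimension at most $1$. As $\dim B\ge4$, it is empty.
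\end{proof}

For the rest of this section, $k$ is a perfect field of characteristic $p$ and
\[T=S/(f_1,\dots,f_r),\qquad S=k[[x_1,\dots,x_{r+3}]],\]
is a complete intersection of dimension $3$. We write $F$ for the absolute Frobenius. For $q=p^m$, let $T_q:=S/(f_1^q,\dots,f_r^q)$. The $m$th Frobenius of $S$ induces a finite flat map $T\to T_q$, whose composite with the projection $T_q\to T$ is $F^m$. For a vector bundle $\cF$ over $U_T$, let $\cF_q$ be its pull-back along this flat map.

The ring $T_q$ is flat over $\Lambda:=k[y_1,\dots,y_r]/(y_1^q,\dots,y_r^q)$ via $y_i\mapsto f_i$, and $T_q\otimes_\Lambda k=T$. Therefore, for a $\Lambda$-module $E$ of length $l$,
\begin{equation}\label{filt}
\cF_q\otimes_\Lambda E\ \text{ has a filtration with $l$ quotients, each isomorphic to }F^{m*}\cF.
\end{equation}

Fix a nonzerodivisor $t$ in the maximal ideal of $T$, and lift it to $S$. For an $S$-module $X$ of finite length, put
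\[\nu(X):=\len(X/tX)=\len(X[t]),\]
where $X[t]$ is the kernel of $t$. The two descriptions show that $\nu$ does not increase on passing to quotients or to submodules, and that it is subadditive in exact sequences. It vanishes only if $X=0$. Put $\nu(\cF):=\nu(H^1(U_T,\cF))$; this is subadditive in short exact sequences of bundles.

\begin{lemma}\label{nu}
{\rm(a)} For each vector bundle $\cF$ over $U_T$ we have $\nu(F^*\cF)\ge p^2\nu(\cF)$.

{\rm(b)} Let $\cF_1,\cF_2$ be extensions of a vector bundle $\cF''$ by a vector bundle $\cF'$ over $U_T$. If they are isomorphic as extensions over $U_{T/tT}$, then $\nu(\cF_1)\le2\nu(\cF_2)$.
\end{lemma}

\begin{proof}
(a) Let $X:=H^1(U_T,\cF)$ and $X':=H^1(U_{T_p},\cF_p)$. By flat base change, $X'$ is the pull-back of $X$ under the Frobenius of $S$. Hence $X'/t^pX'$ has length $p^{r+3}\nu(X)$, and so $\nu(X')\ge p^{r+2}\nu(X)$. On the other hand, \eqref{filt} with $E=\Lambda$ gives $\nu(X')\le p^r\nu(F^*\cF)$.

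(b) The extension classes $\kappa_1,\kappa_2$ differ by an element of $tH^1(U_T,\mathcal Hom(\cF'',\cF'))$. We have exact sequences $0\to C_i\to H^1(\cF_i)\to K_i\to0$, where
\[C_i=\Coker\big(\kappa_i:H^0(\cF'')\to H^1(\cF')\big),\qquad K_i=\Ker\big(\kappa_i:H^1(\cF'')\to H^2(\cF')\big).\]
Now $C_1/tC_1=C_2/tC_2$ and $K_1[t]=K_2[t]$. Thus
\[\nu(\cF_1)\le\nu(C_1)+\nu(K_1)=\nu(C_2)+\nu(K_2)\le2\nu(\cF_2).\qedhere\]
\end{proof}

\begin{lemma}\label{free}
If $H^1(U_T,F^{m*}\cF)=0$ for infinitely many $m$, then $\cF$ is free. In particular, $\cF$ is free if $F^*\cF$ is.
\end{lemma}

\begin{proof}
Let $P:=H^0(U_T,\cF)$, let $\mu$ be its minimal number of generators, and let $\rho$ be the rank of $\cF$ on the connected scheme $U_T$. Fix a parameter ideal $\mathfrak q$ of $T$. Choose $q=p^m$ such that $H^1(U_T,F^{m*}\cF)=0$ and such that $\mathfrak q$ contains the $q$th powers of all nonunits.

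By \eqref{filt}, the functor $E\mapsto H^0(\cF_q\otimes_\Lambda E)$ is exact on finite $\Lambda$-modules. Its value on $\Lambda$ is $P\otimes_TT_q$. Applying it to $\Lambda^r\to\Lambda\to k\to0$, we get $F^{m*}P=H^0(U_T,F^{m*}\cF)$. Together with the vanishing of $H^1$, this shows that $F^{m*}P$ has depth $3$. So its length mod $\mathfrak q$ equals its multiplicity with respect to $\mathfrak q$, which is $\rho\len(T/\mathfrak q)$.

But by the choice of $q$, a minimal presentation of $P$ shows that $F^{m*}P/\mathfrak qF^{m*}P\cong(T/\mathfrak q)^\mu$. Hence $\mu=\rho$, and a surjection $T^\rho\to P$ is an isomorphism over $U_T$.
\end{proof}

\section{The Dieudonn\'e Crystal}

Let $G$ be a $p$-divisible group over an $\Fp$-scheme $X$. We recall some facts from \cite[3.3 and 4.3]{BBM}. The contravariant Dieudonn\'e crystal $\D(G)$ is locally free and compatible with base change. The Frobenius and Verschiebung of $G$ induce maps
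\[\Phi:\D(G^{(p)})\to\D(G),\qquad\Psi:\D(G)\to\D(G^{(p)}),\qquad\Phi\Psi=p,\quad\Psi\Phi=p.\]
Let $H:=\D(G)_X$ be the \emph{de Rham bundle}, and let $\omega:=\omega_G$ and $L:=\Lie(G^\vee)$. We have the Hodge and conjugate exact sequences
\begin{gather}
0\to\omega\to H\to L\to0,\label{hodge}\\
0\to F^*L\xrightarrow{\ \Phi\ }H\xrightarrow{\ \Psi\ }F^*\omega\to0.\label{conj}
\end{gather}
Here $\Ker\Phi=\operatorname{Im}\Psi=F^*\omega$ inside $F^*H$. If $G'$ lifts $G$ to a divided power thickening $X'$ of $X$, then $\omega_{G'}$ is a local direct summand of $\D(G)_{X'}$ that lifts $\omega$.

We will also use the following theorem of \v Cesnavi\v cius and Scholze \cite[Sec.~1.1]{CS}. If $(B,\m)$ is a noetherian local complete intersection and $K$ is a finite flat group scheme over $B$, then $H^i_\m(B,K)=0$ for $i<\dim B$. In particular, $K$-torsors over $U_B$ extend to $B$ if $\dim B=3$.

\begin{proposition}\label{crit}
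Let $T$ be as in Section 2, and let $G$ be a $p$-divisible group over $U_T$. If $H$ is free, then $G$ extends to $T$.
\end{proposition}

\begin{proof}
We first show that $\omega$ and $L$ are free. Let $\tilde T:=W_2(k)[[x]]/(\tilde f_1,\dots,\tilde f_r)$, where $\tilde f_i$ lifts $f_i$ and has constant term $0$. This ring is flat over $W_2(k)$. By Lemma \ref{lef}, the values of $\D(G)$ and $\D(G^{(p)})$ on $U_{\tilde T}$ are free. So $\Phi$ and $\Psi$ are square matrices over $\tilde T$, of size $h$ say, with $\Phi\Psi=p$.

Put $x=0$ to get matrices over $W_2(k)$. If $\Psi v=pw$, then $pv=p\Phi w$, so $v\equiv\Phi w$ mod $p$. Hence the ranks of $\Phi$ and $\Psi$ at the closed point add up to at least $h$. Over $U_T$ their ranks are constant, say $b$ and $a$, with $a+b=h$. The minors of size $b+1$ of $\Phi$ and of size $a+1$ of $\Psi$ vanish over $U_T$, hence in $T$. So the ranks at the closed point are $b$ and $a$, and the images of $\Phi$ and $\Psi$ over $T$ are free direct summands. Thus $F^*L$ and $F^*\omega$ are free, and so are $L$ and $\omega$ by Lemma \ref{free}.

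Next, consider the Frobenius kernel $G[F]$. The graded algebra of its structure sheaf for the augmentation ideal is the quotient of $\operatorname{Sym}\omega$ by the $p$th powers of sections of $\omega$ \cite[II, 2.1]{Me}. So this structure sheaf is free and $G[F]$ extends to $T$. The same holds for $G^\vee[F]$, and hence for its Cartier dual $G[p]/G[F]$.

Finally, let $0\to K_U\to E_U\to Q_U\to0$ be an exact sequence of finite flat group schemes over $U_T$, and suppose that $K_U$ and $Q_U$ extend to $K$ and $Q$. Then $Q$ is a disjoint union of spectra of local complete intersections of dimension $3$. By the theorem recalled above, the torsor $E_U\to Q_U$ extends to a $K$-torsor $E\to Q$. So $E_U$ extends to a finite flat group scheme $E$, and $0\to K\to E\to Q\to0$ is exact.

We apply this first to $G[F]\subset G[p]$ and then to the sequences
\[0\to G[p^m]\to G[p^{m+n}]\to G[p^n]\to0.\]
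By induction all $G[p^n]$ extend, and the extensions form a $p$-divisible group.
\end{proof}

\begin{corollary}\label{up}
Let $R$ be as in Theorem \ref{ram}, and let $T$ be a quotient of dimension $3$ of $R/\pi R$ by a regular sequence. Let $G$ be a $p$-divisible group over $U_R$. If the de Rham bundle of $G|_{U_T}$ is free, then $G$ extends to $R$.
\end{corollary}

\begin{proof}
The ring $R$ is flat over $O'$. By Proposition \ref{crit} and repeated use of Lemma \ref{lef}, each $G[p^n]$ extends to a finite flat group scheme $G_n$ over $R$. By uniqueness, the $G_n\otimes_RT$ form the $p$-divisible group that extends $G|_{U_T}$. So the complexes $0\to G_m\to G_{m+n}\to G_n\to0$ are exact on the closed fibre, and therefore exact.
\end{proof}

\section{A Lemma}

Let $k$, $O$, $\pi$, and $e\le p-1$ be as in Theorem \ref{ram}, and let $W:=W(k)$. Write $O=W[u]/(E)$, where $u\mapsto\pi$ and $E=u^e+p\,\epsilon(u)$ is an Eisenstein polynomial. Let $\epsilon_0:=\epsilon(0)\in W^\times$. We have $O/pO=k[u]/(u^e)$. Since $e\le p-1$, the ideal $\pi O$ has divided powers. They pass to all flat algebras over $O/pO$ or $O/\pi^{e+1}O$.

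\begin{construction}\label{M}
Let $G$ be a $p$-divisible group over a $k$-scheme $X$. We write $H'$, $\omega'$, $L'$ for $F^*H$, $F^*\omega$, $F^*L$. Let $G'$ be a lift of $G^{(p)}$ to $X\otimes_kO/pO$. By the crystal property, $\omega_{G'}$ is a local direct summand of $H'[u]/(u^e)$. In analogy with Breuil--Kisin modules, let
\[M\subset H'[u]\]
be its inverse image, and put $M_0(G'):=M/uM$. Reducing the sequence $0\to u^eH'[u]\to M\to\omega_{G'}\to0$ mod $u$, and noting that $u^{e-1}\omega_{G'}\cong\omega'$, we get an exact sequence
\begin{equation}\label{M0}
0\to L'\xrightarrow{\ u^e\ }M_0(G')\to\omega'\to0.
\end{equation}
Its formation commutes with base change on $X$. If $e=1$, then $M=\omega'\oplus uH'[u]$ and \eqref{M0} splits.
\end{construction}

\begin{lemma}\label{comp}
Assume that $X$ is the reduction of a flat $W_2(k)$-scheme $\tilde X$ and that $G'$ lifts to a $p$-divisible group $G''$ over $\tilde X\otimes_WO/\pi^{e+1}O$. Then \eqref{M0} is isomorphic, as an extension, to \eqref{conj} with $\Phi$ replaced by $\epsilon_0\Phi$. In particular, if $G^{(p)}$ lifts to $\tilde X$, then \eqref{conj} splits.
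\end{lemma}

\begin{proof}
Let $D:=W[u]/(p^2,pu,u^{e+1})$, with maximal ideal $\mathfrak n=(p,u)$. In $D$ we have $E=u^e+p\epsilon_0$ and $ED\cong k$. Moreover,
\[D/ED=O/\pi^{e+1}O,\qquad D/pD=k[u]/(u^{e+1}),\qquad D/uD=W_2(k).\]
Let $\D:=\D(G)_{\tilde X}$ and $\D':=\D(G^{(p)})_{\tilde X}$. By the crystal property, $\omega_{G''}$ is a local direct summand of $\D'\otimes_WO/\pi^{e+1}O$ that reduces to $\omega_{G'}$ mod $p$. Let $\cN\subset\D'\otimes_WD$ be its inverse image. Locally $\D'\otimes_WD=P\oplus Q$ and $\cN=P\oplus EQ$. Hence we have an extension
\begin{equation}\label{N0}
0\to L'\xrightarrow{\ E\ }\cN/\mathfrak n\cN\to\omega'\to0.
\end{equation}
We compare it with the other two.

Reduction mod $p$ maps $\cN$ into $M/u^{e+1}H'[u]$. As $u^{e+1}H'[u]\subset uM$, we obtain a map $\cN/\mathfrak n\cN\to M_0(G')$. It sends $Ev$ to $u^ev$ and is the identity on $\omega'$. So \eqref{N0} is isomorphic to \eqref{M0}.

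Reduction mod $u$ maps $\cN$ into the inverse image of $\omega'$ in $\D'$, and $\Phi$ maps this inverse image into $p\D$. Identifying $p\D$ with $H$ via division by $p$, we obtain a map $\Phi_1:\cN/\mathfrak n\cN\to H$. It sends $Ev$ to $\epsilon_0\Phi(v)$. Since $\Psi\Phi=p$, the composite $\Psi\Phi_1$ is the projection onto $\omega'$. So \eqref{N0} is isomorphic to the modified sequence \eqref{conj}.

The last assertion is the case $O=W$.
\end{proof}

\begin{lemma}\label{key}
Let $T$ and $t$ be as in Section 2, and let $\tilde V$ be a flat $W_2(k)$-algebra that lifts $V:=T/tT$. Let $G$ be a $p$-divisible group over $U_T$. Assume that $G^{(p)}$ has a lift $G'$ to $U_T\otimes_kO/pO$ whose restriction to $U_V\otimes_kO/pO$ lifts to $U_{\tilde V}\otimes_WO/\pi^{e+1}O$. Then $H^1(U_T,H)=0$.
\end{lemma}

\begin{proof}
Let $M_0:=M_0(G')$. Lemmas \ref{comp} and \ref{nu}(b) give $\nu(M_0)\le2\nu(H)$, and Lemma \ref{nu}(a) gives $p^2\nu(H)\le\nu(H')$.

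If $e=1$, then $M_0=\omega'\oplus L'$. So \eqref{hodge} gives $\nu(H')\le\nu(M_0)$, and thus $p^2\nu(H)\le2\nu(H)$.

Let $e\ge2$, so that $p\ge3$. The bundle $M/u^{e+1}M$ has a filtration with $e+1$ quotients isomorphic to $M_0$. It contains $H'$ as a direct summand: the map $v\mapsto u^ev$ has a left inverse, given by the coefficient of $u^e$. Hence
\[p^2\nu(H)\le\nu(H')\le(e+1)\nu(M_0)\le2p\,\nu(H).\]
In both cases $\nu(H)=0$.
\end{proof}

\section{Purity for $p$-Divisible Groups}

Let $C$ be a Cohen ring with a Frobenius lift $\sigma$, and let $\fS:=C[[x_1,\dots,x_N]]$. Let $\phi$ be the Frobenius lift of $\fS$ that extends $\sigma$ and sends $x_i$ to $x_i^p$. Put $\delta(f):=(\phi(f)-f^p)/p$. We record two immediate facts. First,
\begin{equation}\label{nonunit}
\delta(f)\ \text{ is a nonunit if }\ f(0)\in p^2C.
\end{equation}
Second, expanding $\phi^m(f^p+p\delta(f))$ gives
\begin{equation}\label{cong}
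\phi^{m+1}(f)\equiv f^{p^{m+1}}+p\,\delta(f)^{p^m}\pmod{p^2}.
\end{equation}

\begin{proposition}\label{pram}
The ring $R$ of Theorem \ref{ram} is $p$-quasi-healthy.
\end{proposition}

\begin{proof}
Take $C=W$. Write $f_i=\sum_{j=0}^{e-1}\pi^jf_{ij}$ with $f_{ij}\in\fS$. The hypothesis on constant terms says that $f_{i0}(0)\in p^2W$ and that $f_{ij}(0)\in pW$ for $j\ge1$. By \eqref{nonunit}, the $ec$ elements
\[f_{ij}\quad(j\ge1),\qquad\delta(f_{i0})\]
map to nonunits of $R_0:=R/\pi R$. Let $s:=\dim R_0-2$, so that $s\ge\max\{1,ec\}$. List the images of these elements as $g_1,\dots,g_s$, putting $s-ec$ zeros first and the $\delta(f_{i0})$ last.

There is a regular sequence $t_1,\dots,t_s$ of $R_0$ such that each $g_i$ is nilpotent mod $(t_1,\dots,t_i)$. Indeed, let $g$ be a nonunit of a Cohen--Macaulay local ring of positive dimension. By prime avoidance, there is a nonunit $b$ that lies in exactly those minimal primes which do not contain $g$. Then $g+b$ is a nonzerodivisor, and every prime containing it contains $g$. Apply this $s$ times.

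Put $T:=R_0/(t_1,\dots,t_{s-1})$, $t:=t_s$, and $V:=T/tT$. Thus $\dim T=3$. The $f_{ij}$ with $j\ge1$ are nilpotent in $T$, and the $\delta(f_{i0})$ are nilpotent in $V$. Choose lifts $\tilde t_i\in\fS$ of the $t_i$, and let
\[\tilde V:=\fS/(p^2,f_{10},\dots,f_{c0},\tilde t_1,\dots,\tilde t_s).\]
This is a flat lift of $V$ to $W_2(k)$.

Let $m$ be large, and view $T$ and $\tilde V$ as $W$-algebras via $\sigma^{m+1}$. Then $\phi^{m+1}\otimes1$ defines $O$-algebra homomorphisms
\[\alpha:O[[x]]\to T\otimes_WO/pO,\qquad\beta:O[[x]]\to\tilde V\otimes_WO/\pi^{e+1}O.\]
They agree in $V\otimes_WO/pO$. By \eqref{cong}, every $\phi^{m+1}(f_{ij})$ vanishes in $T$, and $\phi^{m+1}(f_{i0})$ vanishes in $\tilde V$. For $j\ge1$, the element $\phi^{m+1}(f_{ij})$ lies in $p\tilde V$, while $\pi^jp=0$ in $O/\pi^{e+1}O$. Hence $\alpha$ and $\beta$ factor through $R$. They are finite, and mod $\pi$ they are the composites of $F^{m+1}$ with the projections to $T$ and $V$.

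Let $G$ be a $p$-divisible group over $U_R$, and let $H$ be the de Rham bundle of $G|_{U_T}$. The lifts $\alpha^*G$ and $\beta^*G$ show that Lemma \ref{key} applies to $F^{m*}(G|_{U_T})$. So $H^1(U_T,F^{m*}H)=0$ for all large $m$. By Lemma \ref{free}, $H$ is free, and by Corollary \ref{up}, $G$ extends.
\end{proof}

Now let $R$ be unramified, with invariants $N$ and $c$ as in Section 1. Let $C$ be a Cohen ring of its residue field, and let $C'$ be $C$ in the flat case and $C/p^nC$ in the truncated case. Complete $p$ to a minimal system of generators $p,x_1,\dots,x_N$ of $\m$. This gives a surjection $\fS\to\widehat R$ whose kernel lies in the square of the maximal ideal. Lift $c$ generators of $I$ to elements $f_i$ of this kernel. By flatness and Nakayama's lemma,
\begin{equation}\label{pres}
\widehat R=C'[[x_1,\dots,x_N]]/(f_1,\dots,f_c),\qquad f_i(0)\in p^2C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
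Choose a flat local $R$-algebra $R'$ that is noetherian and complete, has maximal ideal $\m R'$, and has an algebraically closed residue field. Then $R'$ is unramified, and $R'/pR'$ is a complete intersection with the same $d$ and $c$. By \eqref{pres} and Proposition \ref{pram} with $e=1$, the ring $R'$ is $p$-quasi-healthy. This property descends to $R$ by \cite[Lemma~3]{GV}.
\end{proof}

\begin{remark}
For $e=1$, the proof needs only that $d\ge3$ and that the ideal of $R_0$ generated by the $\delta(f_i)$ has the same radical as an ideal generated by $d-2$ elements. If each $f_i$ is a difference of two nonconstant monomials, then $f_i$ divides $\phi(f_i)$ and hence $\delta(f_i)$. So such complete intersections are $p$-quasi-healthy for $d\ge3$ and every $c$.
\end{remark}

\section{Purity for Abelian Schemes}

Fix a prime $\ell\ne p$. Let $\cA$ be the moduli scheme over $\Z[1/\ell]$ of principally polarized abelian schemes of a given relative dimension with level $\ell^2$ structure. The determinant $\lambda$ of its Hodge bundle is ample \cite[V, 2.3]{FaC}.

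Let $B$ be a complete noetherian local domain of residue characteristic $p$. For a morphism $f:U_B\to\cA$, let $\Gamma_B\subset\Spec B\times\cA$ be the closure of its graph. We say that $f$ is \emph{indeterminate} if $\Gamma_B$ is proper over $B$ and its closed fibre has positive dimension. The following reduction is adapted from \cite[pp.~185--186]{FaC} and \cite[Prop.~4.1 and Rem.~4.2]{V}.

\begin{lemma}\label{red}
Let $B$ be a noetherian local ring of dimension at least $2$ and residue characteristic $p$. Assume that $\widehat B$ is normal and that finite \'etale covers of $U_B$ extend to $B$. Let $A$ be an abelian scheme over $U_B$ that does not extend to $B$. Then there are a local finite \'etale $\widehat B$-algebra $B'$ and an indeterminate morphism $f:U_{B'}\to\cA$ whose abelian scheme is the pull-back of $A':=(A\times A^\vee)^4$.
\end{lemma}

\begin{proof}
Over a normal noetherian domain, homomorphisms of abelian schemes extend from the generic fibre \cite[I, 2.7]{FaC}. So Zarhin's trick gives a principal polarization of $A'$. Moreover $A'$ does not extend to $B$: otherwise the projector onto $A$ would extend, and its image would extend $A$.

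The level $\ell^2$ structures of $A'$ form a torsor under a finite group, and this torsor extends to a torsor $\Spec B_1$ over $B$. The classifying morphism to $\cA$ does not extend to $\Spec B_1$, since an extension would be equivariant and would extend $A'$. The closure of its graph commutes with flat base change. So, for some local factor $B'$ of $B_1\otimes_B\widehat B$, the morphism $\Gamma_{B'}\to\Spec B'$ is not an isomorphism.

Each $A'[\ell^n]$ extends to a finite \'etale group scheme over $B$. By the N\'eron--Ogg--Shafarevich criterion \cite[p.~183]{BLR}, $A'$ has good reduction at every discrete valuation ring of $\operatorname{Frac}B'$ that contains $B'$. The valuative criterion now shows that the integral scheme $\Gamma_{B'}$ is proper over $B'$. It is birational to the normal scheme $\Spec B'$, so its closed fibre cannot be finite.
\end{proof}

\begin{lemma}\label{cut}
Let $B$ be a complete local domain of dimension at least $3$, let $f:U_B\to\cA$ be indeterminate, and let $g\in B$ be a nonunit. Then there is a prime $\mathfrak p\ni g$ with $\dim B/\mathfrak p=\dim B-1$ such that the restriction of $f$ to $U_{B/\mathfrak p}$ is indeterminate.
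\end{lemma}

\begin{proof}
We can assume that $g\ne0$. Let $X$ be the normalization of $\Gamma_B$. Its closed fibre $Z$ is connected and has positive dimension. Write the divisor $V(g)\supset Z$ of $X$ as $D'\cup D''$, where $D''$ is the union of the irreducible components contained in $Z$ and $D'\ne\emptyset$ is the union of the others. It suffices to show that $\dim(D'\cap Z)\ge1$. We can then take for $\mathfrak p$ the image of the generic point of a suitable component of $D'$.

If $D''=\emptyset$, then $Z\subset D'$. Otherwise, as each component of $V(g)$ meets $Z$, the scheme $V(g)$ is connected and $D'\cap D''$ contains a closed point $z$. The completion of $\cO_{X,z}$ is a domain of dimension $\dim B\ge3$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{G}, its quotient by $g$ has a connected punctured spectrum. So $z$ is not isolated in $D'\cap D''\subset Z$.
\end{proof}

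\begin{lemma}\label{surf}
Let $B$ be a complete local domain of dimension $2$ and characteristic $p$, and let $f:U_B\to\cA$ be a morphism. Assume that the sequence \eqref{conj} of the corresponding $p$-divisible group splits after pull-back by a power of Frobenius. Then $f$ is not indeterminate.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_B$ is proper over $B$. Let $X\to\Gamma_B$ be a desingularization \cite{Li}, and let $U\subset X$ be the inverse image of $U_B$. Thus $U$ is the punctured spectrum of the normalization of $B$. The sequences \eqref{hodge} and \eqref{conj} are defined over $X$. For a vector bundle $\cF$ over $X$, consider the local Euler characteristic (cf.\ \cite{W})
\[\chi(\cF):=\len\big(H^0(U,\cF)/H^0(X,\cF)\big)+\len H^1(X,\cF)<\infty.\]
As $H^2(X,-)$ vanishes on coherent sheaves, an exact sequence $0\to\cF'\to\cF\to\cF''\to0$ of vector bundles gives
\[\chi(\cF)=\chi(\cF')+\chi(\cF'')-\len\Coker\big(H^0(U,\cF)\to H^0(U,\cF'')\big).\]
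So $\chi$ is subadditive, and it is additive for sequences that split over $U$. Put $a_m:=\chi(F^{m*}\omega)+\chi(F^{m*}L)$. For large $m$, the sequences \eqref{conj} and \eqref{hodge} give
\[a_{m+1}=\chi(F^{m*}H)\le a_m.\]
Hence $\chi(F^{m*}\omega)$ is bounded.

Let $Z$ be an integral curve in the closed fibre of $X$. The sequence $0\to\cF\to\cF(Z)\to\cF(Z)|_Z\to0$ shows that $\len H^0(Z,\cF(Z)|_Z)\le\chi(\cF)$. Take $\cF=F^{m*}\omega$. By Riemann--Roch, $p^m\deg(\omega|_Z)$ is bounded above, so $\deg(\lambda|_Z)\le0$. Since $\lambda$ is ample, $Z$ maps to a point of $\Gamma_B$. Thus the closed fibre of $\Gamma_B$ is finite.
\end{proof}

\begin{lemma}\label{lift}
Let $J$ be a nilpotent ideal of a noetherian local ring $R$. Assume that $R/J$ has depth at least $2$ and that all $J^i/J^{i+1}$ are free over $R/J$. Then an abelian scheme $A$ over $U_R$ extends to $R$ if its reduction mod $J$ extends to $R/J$.
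\end{lemma}

\begin{proof}
Suppose that $A$ mod $J^i$ extends to an abelian scheme $A_i$ over $R/J^i$. The lifts of $A_i$ to $R/J^{i+1}$ have no nontrivial automorphisms. They form a Zariski torsor under $\Lie(A_1)\otimes\Lie(A_1^\vee)\otimes J^i/J^{i+1}$ \cite[A.1.1]{I}, which is a free $R/J$-module. This torsor has the same sections over $\Spec R/J$ as over $U_{R/J}$. So $A$ mod $J^{i+1}$ extends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $A$ be an abelian scheme over $U_R$. Let $B:=R$ in the flat case and $B:=R_0$ in the truncated case. By Lemma \ref{lift}, it suffices to extend $A|_{U_B}$ to $B$.

Finite \'etale covers of $U_B$ extend to $B$. If $c=0$, this is Zariski--Nagata purity. If $c\ge1$, then $N\ge d+1\ge c+3$, and $\widehat B$ is cut out by $c$ equations in a regular ring of dimension at least $N$. So $B$ has virtual dimension at least $3$, and \'etale purity holds for such rings by \cite[Sec.~3]{CS}.

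Suppose that $A|_{U_B}$ does not extend, and let $B'$ and $f$ be as in Lemma \ref{red}. Consider the presentation \eqref{pres}; by \eqref{nonunit}, the $\delta(f_i)$ are nonunits. We apply Lemma \ref{cut} to $p$ (in the flat case), then to $\delta(f_1),\dots,\delta(f_c)$, and then to $0$ until the dimension is $2$. This is possible because $d\ge c+2$. We obtain a quotient domain $B''$ of $B'$ of dimension $2$, in which $p$ and all $\delta(f_i)$ vanish, and over which $f$ is indeterminate.

Let $P$ be the perfection of $B''$. The ring homomorphism $\fS\to W_2(P)$ given by $a\mapsto(a,\delta(a))$ kills $p^2$ and the $f_i$. So it factors through $\widehat R$. Let $X$ be the perfection of $U_{B''}$, and let $G$ be the pull-back to $X$ of $A'[p^\infty]$, where $A'=(A\times A^\vee)^4$. Then $G$ lifts to the flat $\Z/p^2\Z$-scheme $W_2(X)$. Using the Frobenius of $W_2(X)$, we see that $G^{(p)}$ lifts too.

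By Lemma \ref{comp}, the sequence \eqref{conj} splits over $X$. It therefore splits over $U_{B''}$ after pull-back by a power of Frobenius. This contradicts Lemma \ref{surf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
By Proposition \ref{pram}, only abelian schemes remain. Let $A$ be one over $U_R$. Let $B:=R$ if $O'=O$, and $B:=R/\pi R$ otherwise. Then $B$ is a complete normal complete intersection of dimension at least $3$, so finite \'etale covers of $U_B$ extend \cite[X, 3.4]{G}. By Lemma \ref{lift}, it suffices to extend $A|_{U_B}$.

If this fails, take $B'$ and $f$ as in Lemma \ref{red}, and let $X$ be the normalization of $\Gamma_{B'}$. By Proposition \ref{pram}, $A'[p^\infty]$ extends to a $p$-divisible group $G$ over $B'$. Over a normal noetherian integral scheme, homomorphisms of $p$-divisible groups extend from the generic fibre (see \cite[Thm.~4]{T} and \cite[Cor.~1.2]{dJ}). So the $p$-divisible group of the universal abelian scheme over $X$ is $G_X$. Hence $\lambda$ is trivial on the closed fibre of $X$. It is also ample there, so this fibre is finite, a contradiction.
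\end{proof}

\begin{conclusion}
We prove Corollary \ref{global}. By Theorem \ref{main}, together with (i) of Section 1 for the regular points in (a), each local ring at a point of $Y\setminus U$ has the relevant extension property. In (b) these rings are unramified with $c=0$.

Given an abelian scheme over $U$, we extend it over the local ring at a generic point of $Y\setminus U$ and spread out to a larger open subscheme. Noetherian induction finishes the argument.

Let $G$ be a $p$-divisible group over $U$, and let $\mathcal B_n$ be the direct image on $Y$ of the structure sheaf of $G[p^n]$. As $Y$ has depth at least $2$ along $Y\setminus U$, the sheaf $\mathcal B_n$ is the double dual of any coherent extension of that structure sheaf. So it is coherent. By induction on $\dim\cO_{Y,y}$, the stalks $\mathcal B_{n,y}$ are free and define a $p$-divisible group over $\cO_{Y,y}$. Hence the $\mathcal B_n$ define a $p$-divisible group over $Y$ that extends $G$.
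\end{conclusion}

\begin{remark}\label{sharp}
Let $k$ be algebraically closed and $n\ge2$. The unramified ring
\[R=W_n(k)[[x,y,z]]/(xy-z^\ell)\]
has $c=1$ and $d=2$, and $R_0$ is normal. The scheme $U_R$ has a connected \'etale cover of degree $\ell$. The Weil restrictions along this cover of $\mathbb Q_p/\Z_p$ and of a constant elliptic curve have nontrivial monodromy, so they do not extend. Thus the bound $d\ge c+2$ cannot be lowered in either part of Theorem \ref{main} for truncated hypersurfaces. The same construction works for the flat hypersurface $W(k)[[x,y]]/(xy-p^\ell)$, which has dimension $2$.
\end{remark}

\begin{thebibliography}{BBM}

\bibitem[AM]{AM} L. L. Avramov and C. Miller, \emph{Frobenius powers of complete intersections}, Math. Res. Lett. 8 (2001), 225--232.

\bibitem[BBM]{BBM} P. Berthelot, L. Breen, and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., 930, Springer, 1982.

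\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[\v CS]{CS} K. \v Cesnavi\v cius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) 199 (2024), 51--180.

\bibitem[DLM]{DLM} H. Dao, J. Li, and C. Miller, \emph{On the (non)rigidity of the Frobenius endomorphism over Gorenstein rings}, Algebra Number Theory 4 (2010), 1039--1053.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333.

\bibitem[DI]{DI} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem[Du]{Du} S. P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra 85 (1983), 424--448.

\bibitem[Fa]{Fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

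\bibitem[FaC]{FaC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GV]{GV} O. Gabber and A. Vasiu, \emph{Purity for Barsotti--Tate groups in some mixed characteristic situations}, Algebr. Geom. 8 (2021); arXiv:1809.05141.

\bibitem[Ga]{Ga} F. Gatine, \emph{Pointwise to global good reduction problems}, arXiv:2610.36291.

\bibitem[G]{G} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Gu]{Gu} H. Guo, \emph{Ogus's conjecture on $F$-isocrystals}, arXiv:2606.22637.

\bibitem[I]{I} L. Illusie, \emph{D\'eformations de groupes de Barsotti--Tate}, Ast\'erisque 127 (1985), 151--198.

\bibitem[L]{L} A. Langer, \emph{Nearby cycles and semipositivity in positive characteristic}, arXiv:1902.05745.

\bibitem[Li]{Li} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) 107 (1978), 151--207.

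\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups, with applications to abelian schemes}, Lecture Notes in Math., 264, Springer, 1972.

\bibitem[T]{T} J. Tate, \emph{$p$-divisible groups}, Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[V]{V} A. Vasiu, \emph{A purity theorem for abelian schemes}, Michigan Math. J. 52 (2004), 71--81.

\bibitem[VZ]{VZ} A. Vasiu and T. Zink, \emph{Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. 15 (2010), 571--599.

\bibitem[W]{W} J. Wahl, \emph{Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities}, Math. Ann. 295 (1993), 81--110.

\end{thebibliography}
\end{document}
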